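\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}

\title{Asymptotic independence of angle and radius in multivariate extremes: a characterisation over margins and coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when the margins and polar coordinates of a random vector can be chosen so that its angle and radius become independent at large radii. Mackay and Jonathan (2023) stated a criterion for two dimensions and fixed margins. We show that it needs an additional regular variation condition, and that even then it does not give asymptotic independence. We then treat the question in every dimension and with arbitrary margins. For densities of asymptotic form $g\lambda^{\beta}e^{-\lambda}$, we show that the margins must be of Weibull type and that the radius is determined by the gauge $\lambda$, apart from degenerate radii such as the maximum norm. Independence in total variation on compact sets of angles is attainable if and only if $\beta$ lies in an explicit finite-dimensional space built from the derivatives of $\lambda$. We give margins that attain it, find all possible angular limits, and give an integrability criterion for convergence on the whole sphere. The Gaussian copula passes the test, but not on Laplace margins. The logistic copula fails it for every choice of margins and radius. Total variation cannot be replaced by weak convergence in the criterion, and for some copulas even weak convergence is unattainable.
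\end{abstract}

\section{Introduction}
\subsection{Motivation}
Suppose that we wish to extrapolate a multivariate sample outwards in every direction. The simplest approach is to describe each observation by a radius and an angle, and to assume that the two are independent when the radius is large. One generalised Pareto (GP) tail and one angular distribution then describe all extreme regions. Wadsworth et al.\ (2017) proposed this assumption, with the margins and the norm chosen to make it hold. They verified it for several families, and noted that generalised gamma margins work for the independence copula. It holds exactly for the homothetic densities studied by Balkema and Nolde (2010), provided the radius has a GP limit. This leaves two questions: which copulas admit such a choice, and how should it be made?

The semi-parametric angular-radial (SPAR) model of Mackay and Jonathan (2023) avoids the choice by letting the GP parameters vary with angle. Related models are due to Papastathopoulos et al.\ (2023) and Wadsworth and Campbell (2024). The earlier result closest to ours is Theorem 3.3 of Mackay and Jonathan (2023), which concerns two dimensions and fixed margins. It states that the radius can be redefined to make the GP parameters free of the angle if and only if, in some polar system, the shape is constant and the scale factorises as $\alpha(w)h(\mu)$, where $w$ is the angle and $\mu$ the threshold. This is presented as a necessary and sufficient condition for the assumption of Wadsworth et al.

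We go beyond that theorem in three ways. First, we correct it, since a further condition on $h$ is needed. Secondly, we consider asymptotic independence itself. Equal GP parameters do not control how the exceedances of a common threshold are distributed over angle. Thirdly, we let the margins vary without restriction, as the original question requires. All results hold in every dimension $d\ge2$.

\subsection{Definition of an angular-radial factorisation}
Write $\|\cdot\|$ for the $L^1$ norm, $\U$ for its unit sphere, and $dw$ for the measure on $\U$ with $dy=r^{d-1}dr\,dw$. A \emph{gauge} is a continuous function on $\R^d$ that is homogeneous of order one and positive away from the origin. Let $X$ have a density. A \emph{version} of $X$ is a vector $Y=(\psi_1(X_1),\dots,\psi_d(X_d))$ with each $\psi_j$ non-decreasing. Versions thus have the copula of $X$ and arbitrary margins, which need not be equal or continuous.

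For a version $Y$ and a gauge $G$, put $R=G(Y)$ and $W=Y/\|Y\|$, and let $u^*$ be the upper end point of $R$. We study the limit
\begin{equation}\label{eq:lim}
\mathrm{Law}\Big(W,\frac{R-u}{\sigma(u)}\ \Big|\ R>u\Big)\longrightarrow J\otimes \mathrm{GP}(\xi),\qquad u\uparrow u^*.
\end{equation}

\begin{definition}\label{def:fact}
The pair $(Y,G)$ is
\begin{enumerate}[(a)]
\item a \emph{weak factorisation} if \eqref{eq:lim} holds weakly and $J$ has support $\U$;
\item a \emph{strong factorisation} if \eqref{eq:lim} holds in total variation and $J$ has a density $q$ that is positive and continuous on an open set $\Theta\subseteq\U$ of full measure;
\item a \emph{local factorisation} if there is a positive continuous function $q$ on such a set $\Theta$ with the following property. For each compact $K\subset\Theta$ of positive measure, \eqref{eq:lim} holds in total variation after further conditioning on $W\in K$, with angular density proportional to $q$ on $K$, and $\log\Pr(R>u,W\in K)\sim\log\Pr(R>u)$.
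\end{enumerate}
\end{definition}

A strong factorisation is both weak and local. Part (a) is assumption (1.4) of Wadsworth et al.\ (2017), extended to $\R^d$, to gauges and to unequal margins. They ask only that $J$ be non-degenerate with mass in the interior. We ask for full support, since the aim is to model every direction.

A gauge is \emph{normalised} if its minimum on each hyperplane $\{y_j=\pm1\}$ is $1$, so that $G\ge\|\cdot\|_\infty$. Rescaling the $2d$ half-axes normalises any gauge without changing $R$ or the properties in Definition \ref{def:fact}. A gauge is \emph{rectilinear} if its unit sphere lies in countably many hyperplanes $\{y_j=\text{const}\}$. The basic example is the maximum norm.

\subsection{Outline of the paper}
Section \ref{sec:fixed} corrects the theorem for fixed margins. Section \ref{sec:free} contains the main results, Theorems \ref{thm:rigid} and \ref{thm:main}, followed by applications to copulas and examples on the role of the hypotheses. Section \ref{sec:disc} discusses the findings and what remains open. Proofs are in Appendix \ref{app:proofs}, and the longer calculations for the examples are in Appendix \ref{app:calc}.

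\section{Changing the gauge with the margins fixed}\label{sec:fixed}
Suppose that $R\mid W=w$ is in a GP domain of attraction, with scale $\sigma(\mu,w)$ at threshold $\mu$. Any other gauge gives a radius $R/\omega(W)$, with $\omega$ positive and continuous. We say that $\omega$ \emph{equalises} the tails if the shape, end point and scale function of the new radius can be taken independent of the angle. We write $RV_\rho$ for regular variation at infinity with index $\rho$.

\begin{theorem}[Coordinates with GP parameters free of the angle]\label{thm:fixed}
Suppose that, on a connected set of angles, the GP shape and the end point $r_F$ are constant, and $\sigma(\mu,w)\sim\alpha(w)h(\mu)$ as $\mu\uparrow r_F$. Here $\alpha$ and $h$ are positive and continuous, and $\alpha$ is not constant. Then $\omega$ equalises the tails if and only if $r_F=\infty$, $h\in RV_\rho$ for some $\rho<1$, and $\omega$ is a constant multiple of $\alpha^{1/(1-\rho)}$.
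\end{theorem}

If $\alpha$ is constant, no change of gauge is needed. The choice $\omega=\alpha$ given by Mackay and Jonathan (2023) is correct when $\rho=0$. For the normal distribution, $\rho=-1$ and one needs $\omega=\sqrt\alpha$. There may also be no solution at all.

\begin{example}[A factorised scale that cannot be equalised]
Let $W$ be uniform, let $\alpha$ be positive, continuous and not constant, and let
\[\Pr(R>r\mid W=w)=\exp\{-\log^2(1+r)/(2\alpha(w))\}.\]
The reciprocal hazard is $\alpha(w)h(r)$ with $h(r)=(1+r)/\log(1+r)$, and its derivative tends to zero. So the shape is zero, and statement (ii) of the earlier theorem holds. Since $h\in RV_1$, no gauge equalises the tails, and its statement (i) fails.\hfill$\blacksquare$
\end{example}

\section{Changing the margins as well as the gauge}\label{sec:free}
\subsection{Assumptions on the density}
We describe the copula through a reference vector $X$ with density $f$. Laplace margins are the usual choice, but are not required.
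\begin{enumerate}[(B1)]
\item $\log f$ is bounded on bounded sets, and $-\log f(x)\sim\lambda(x)$ as $\|x\|\to\infty$. Here $\lambda$ is a normalised gauge that is $C^1$ on at least one open orthant.
\item There is an open cone $\Omega$ of full measure on which $\lambda$ is $C^2$ and no $x_j$ or $\partial\lambda/\partial x_j$ vanishes, and
\[f(x)\sim g(x)\,\lambda(x)^{\beta(x)}e^{-\lambda(x)},\qquad\|x\|\to\infty,\]
uniformly for directions in compact subsets of $\Omega$. The functions $g$ and $\beta$ are homogeneous of order zero, $g$ is positive and continuous, and $\beta$ is locally Lipschitz.
\end{enumerate}
In (B1), $\{\lambda\le1\}$ is the limit set of the sample cloud (Nolde and Wadsworth, 2022). The smooth orthant excludes copulas, such as the t copula, that are asymptotically dependent in every orthant. For these, heavy-tailed margins can work with any gauge. The form in (B2) is that of Mackay and Jonathan (2023, Section 5.2), and $d+\beta$ is the gamma shape parameter of Wadsworth and Campbell (2024). One further condition is used only to stop mass escaping to the boundary of $\Omega$.
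\begin{enumerate}[(B3)]
\item On the part of $\U$ in each open orthant, $\nabla\lambda$ and $\beta$ are defined and Lipschitz. Also $\log g$ is bounded, and $f\le C\lambda^\beta e^{-\lambda}$ outside a bounded set.
\end{enumerate}

Along every ray in $\Omega$ the GP shape is $0$ and the scale is $1/\lambda(w)$. The gauge $\lambda$ therefore always equalises these tails. Asymptotic independence requires more.

\begin{proposition}\label{prop:ref}
Under (B1) and (B2), if $(X,G)$ is a weak or local factorisation, then $G$ is a multiple of $\lambda$ and $\beta$ is constant.
\end{proposition}

\subsection{The form of the margins and the gauge}
Put $s(u)=-\log\Pr(R>u)$. Call $(Y,G)$ \emph{balanced} if, as $u\uparrow u^*$, $s(u)\to\infty$ and
\[-\log\Pr\{u<R<(1+\varepsilon)u,\ W\in O\}\sim s(u)\]
for all $\varepsilon>0$ and all non-empty open $O\subseteq\U$. Weak and local factorisations are balanced, because $\sigma(u)=O(u)$ in every domain of attraction. Write $y^{[\gamma]}$ for the vector with components $\sgn(y_j)|y_j|^\gamma$.

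\begin{theorem}[Rigidity of the margins and the gauge]\label{thm:rigid}
Assume (B1). Let $(Y,G)$ be balanced, with $G$ normalised and not rectilinear. Then $u^*=\infty$, and there is $\gamma>0$ such that $s\in RV_\gamma$,
\[-\log\Pr(\pm Y_j>v)\sim s(v)\quad(v\to\infty),\qquad G(y)=\lambda\big(y^{[\gamma]}\big)^{1/\gamma}.\]
If $\lambda$ is strictly increasing in each $|x_j|$ on some open orthant, then $\|\cdot\|_\infty$ is the only normalised rectilinear gauge that can occur in a balanced pair.
\end{theorem}

In particular, such a factorisation has $\xi=0$ and $\sigma(u)=o(u)$. Replacing $Y$ by $Y^{[\gamma]}$ and $R$ by $R^\gamma$ changes the rescaled excess by a map that tends to the identity in $C^1$ on compact sets. It therefore preserves each type of factorisation. We call the resulting pair, with $G=\lambda$ and $\gamma=1$, the \emph{standard form}.

\subsection{A necessary and sufficient condition}
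On $\Omega$ define
\[D_j(x)=\frac{\partial\lambda(x)}{\partial|x_j|},\qquad l_j(x)=\log\frac{|x_j|}{\lambda(x)}.\]
For $j\ge1$, the coefficients $a_j,b_j,c_j$ below may depend on the sign of $x_j$, so there is one of each per half-axis. Let $\V$ be the space of functions on $\Omega$ of the form
\begin{equation}\label{eq:V}
\sum_{j=1}^d(c_j+b_jl_j)D_j-c_0,\qquad\text{where }\sum_{j=1}^d b_jD_j\text{ equals a constant }b_0 .
\end{equation}
If $1,D_1,\dots,D_d$ are linearly independent on each orthant, then $b=0$ and the logarithmic terms are absent.

\begin{theorem}[Margins and coordinates for asymptotic independence]\label{thm:main}
Assume (B1) and (B2). The following statements are equivalent.
\begin{enumerate}[(i)]
\item Some version of $X$ has a local factorisation with a gauge that is not rectilinear.
\item $\beta\in\V$.
\end{enumerate}
When they hold, the angular functions $q$ that occur in standard form are exactly the positive multiples of $k\lambda^{-d}$, where
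\begin{equation}\label{eq:k}
k=g\exp\Big\{-\sum_{j=1}^d\big(a_j+c_jl_j+\tfrac12b_jl_j^2\big)D_j\Big\},
\end{equation}
$a$ is arbitrary, and $(b,c)$ is any way of writing $\beta$ in the form \eqref{eq:V}. Each is attained by the gauge $\lambda$ and a version $Z$ with $\sgn Z_j=\sgn X_j$ and $|X_j|=\chi_j(|Z_j|)$. Here $\chi_j$ is any increasing $C^1$ diffeomorphism of $[0,\infty)$ with
\begin{equation}\label{eq:chi}
\chi_j(v)=v+a_j+c_j\log v+\tfrac12b_j\log^2v\qquad\text{for large }v.
\end{equation}
A strong factorisation with a non-rectilinear gauge exists only if (ii) holds and one of the functions \eqref{eq:k} is integrable on $\U$. Under (B3), this condition is also sufficient.
\end{theorem}

When $X$ has Laplace margins and $b=0$, the margins of $Z$ have gamma tails with shapes $1-c_j$. The theorem says that no other transformation, however irregular, can achieve a local factorisation for a larger class of functions $\beta$.

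\subsection{Examples of copulas}
Mackay and Jonathan (2023) found $\beta=0$ for the Frank and Joe copulas, so Laplace margins already give a local factorisation. The next two examples behave differently.

\begin{example}[Gaussian copula]\label{ex:gauss}
Let $N$ be normal with standard margins and precision matrix $P$, and let $X$ be its version on Laplace margins. Then
\[\lambda(x)=\sum_{j,m}P_{jm}\sgn(x_jx_m)|x_jx_m|^{1/2},\qquad\beta=\tfrac12\sum_jD_j-\tfrac d2 .\]
To see this, put $Z_j=\sgn(N_j)N_j^2/2$. The density of $Z$ is proportional to $e^{-\lambda(z)}\prod_j|z_j|^{-1/2}$, and Mills' ratio gives $|X_j|=|Z_j|+\frac12\log(\pi|Z_j|)+o(1)$. The formula for $\beta$ agrees with the shape parameter found by Wadsworth and Campbell (2024).

Unless $P$ is diagonal, $\beta$ is not constant. By Proposition \ref{prop:ref}, no gauge gives even a weak factorisation on Laplace margins, although $\lambda$ equalises the tails. On the other hand, $\beta\in\V$ with $b=0$ and $c_j=\frac12$. Formula \eqref{eq:chi} then recovers the tails of $Z$, whose angle and radius are exactly independent.\hfill$\blacksquare$
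\end{example}

\begin{example}[Logistic copula]\label{ex:log}
Take the bivariate extreme value copula with symmetric logistic dependence and parameter $\alpha>1$, on Laplace margins. Assumptions (B1) and (B2) hold with the following functions (Appendix \ref{app:calc}; see also Mackay and Jonathan, 2023):
\[\begin{array}{lll}
\text{quadrant}&\lambda&\beta\\\hline
x_1,x_2<0&(|x_1|^\alpha+|x_2|^\alpha)^{1/\alpha}&0\\
x_1>0>x_2&\alpha x_1+|x_2|&1-\alpha\\
x_2>0>x_1&|x_1|+\alpha x_2&1-\alpha\\
x_1,x_2>0&\alpha\max(x_1,x_2)-(\alpha-1)\min(x_1,x_2)&0
\end{array}\]
Suppose that $\beta\in\V$. In the negative quadrant, $1,D_1,D_2$ are linearly independent. Hence $b_0=c_0=0$, and $b_j=c_j=0$ on the negative half-axes. The mixed quadrants then give $b_j=0$ and $c_j=(1-\alpha)/\alpha$ on the positive half-axes. In the positive quadrant $D_1+D_2=1$, so $\beta=(1-\alpha)/\alpha$ there, which is false. Theorem \ref{thm:main} therefore excludes all non-rectilinear gauges.

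Since $\lambda$ is strictly increasing in $|x_1|$ and $|x_2|$ on the negative quadrant, only the maximum norm remains. For it, balance would require $\log\Pr(Y_1>u,Y_2<0)\sim\log\Pr(Y_1>u)$. But for fixed $x^0$ we have $\log\Pr(X_1>x,X_2\le x^0)\sim-\alpha x$. So the logistic copula has \emph{no local or strong factorisation, for any margins and any gauge}.\hfill$\blacksquare$
\end{example}

\subsection{The mode of convergence and the maximum norm}
Theorem \ref{thm:rigid} needs only weak convergence, so one might expect the same of the criterion $\beta\in\V$. This is false.

\begin{example}[A weak factorisation with $\beta\notin\V$]\label{ex:weak}
Let $d=2$, let $\lambda$ be the Euclidean norm, and put $p=|x_1|/\lambda(x)$. Take
\[f\propto(1+\lambda)^\beta e^{-\lambda},\qquad\beta=-\tfrac12\max(p-\tfrac12,0).\]
Elements of $\V$ are analytic on each quadrant, so $\beta\notin\V$. Nevertheless, a slowly oscillating transformation of $X_1$ gives a weak factorisation with gauge $\lambda$ (Appendix \ref{app:calc}).\hfill$\blacksquare$
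\end{example}

The extra freedom under weak convergence is limited.

\begin{example}[No weak factorisation]\label{ex:none}
Let $d=2$ and $\theta\in\{0,1\}$, and take
\[f(x)\propto(1+\|x\|)^{\beta(x)}e^{-\|x\|},\qquad\beta(x)=\frac{x_1x_2}{\|x\|^2}+\theta\,\mathbf 1\{x_1x_2>0\}.\]
In $L^1$ coordinates the GP shape is $0$ and the scale is $1$ at every angle. For $\theta=1$, no margins and no gauge give a weak factorisation. For $\theta=0$, the maximum norm gives a strong factorisation and is the only normalised gauge that gives even a weak one. As $\beta\notin\V$, the maximum norm is a true exception in Theorems \ref{thm:rigid} and \ref{thm:main}. Details are in Appendix \ref{app:calc}.\hfill$\blacksquare$
\end{example}

\section{Discussion and conclusions}\label{sec:disc}
\subsection{Main findings}
The three functions in (B2) have separate roles. The function $\lambda$ fixes the gauge, up to powers and rescalings of the margins. The function $\beta$ decides whether a local factorisation exists. The function $g$ then fixes the angular limit, up to finitely many parameters. Conditions on the GP parameters alone involve only $\lambda$, and so cannot decide the question.

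\subsection{Implications for statistical inference}
Suppose that a gamma shape parameter is found to vary with angle. The component of this variation lying in $\V$ can be removed by the transformation \eqref{eq:chi}, and the rest cannot be removed in the sense of Theorem \ref{thm:main}. The logistic copula shows that a remainder occurs in a standard model. This supports the use of thresholds that vary with angle, as in the SPAR model.

\subsection{Future work}
Under weak convergence we have determined the gauge and the first-order behaviour of the margins, but we have no criterion for existence. Example \ref{ex:weak} shows that it must differ from $\beta\in\V$. We have not classified factorisations with rectilinear gauges. Finally, our sufficient condition for convergence on the whole sphere uses (B3), which the Gaussian example shows is not necessary.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
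Agafonov, S.\,I. (2014). Gronwall's conjecture for 3-webs with infinitesimal symmetries. arXiv:1411.0874.

Balkema, G. and Nolde, N. (2010). Asymptotic independence for unimodal densities. \emph{Adv. Appl. Probab.} 42, 411--432.

Bingham, N.\,H., Goldie, C.\,M. and Teugels, J.\,L. (1987). \emph{Regular Variation}. Cambridge University Press.

Christ, M. (2011). Near-extremizers of Young's inequality for $\R^d$. arXiv:1112.4875.

Christ, M. (2022). A three term sublevel set inequality. arXiv:2204.04346.

Davis, R. and Resnick, S. (1988). Extremes of moving averages of random variables from the domain of attraction of the double exponential distribution. \emph{Stoch. Process. Appl.} 30, 41--68.

de Haan, L. and Ferreira, A. (2006). \emph{Extreme Value Theory: An Introduction}. Springer.

J\'arai, A. (2005). \emph{Regularity Properties of Functional Equations in Several Variables}. Springer.

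Mackay, E. and Jonathan, P. (2023). Modelling multivariate extremes through angular-radial decomposition of the density function. arXiv:2310.12711.

Nolde, N. and Wadsworth, J.\,L. (2022). Linking representations for multivariate extremes via a limit set. \emph{Adv. Appl. Probab.} 54, 688--717.

Papastathopoulos, I., de Monte, L., Campbell, R. and Rue, H. (2023). Statistical inference for radial generalised Pareto distributions and return sets in geometric extremes. arXiv:2310.06130.

Wadsworth, J.\,L. and Campbell, R. (2024). Statistical inference for multivariate extremes via a geometric approach. \emph{J. R. Stat. Soc. B} 86, 1243--1265.

Wadsworth, J.\,L., Tawn, J.\,A., Davison, A.\,C. and Elton, D.\,M. (2017). Modelling across extremal dependence classes. \emph{J. R. Stat. Soc. B} 79, 149--175.
\par}

\appendix
\numberwithin{equation}{section}
\section{Proofs}\label{app:proofs}
We use the following facts about a survivor function $\bar F$ in a GP domain of attraction (de Haan and Ferreira, 2006, Chapter 1). The scale $\sigma$ is unique up to asymptotic equivalence, can be taken continuous, and is $O(u)$. If $\xi=0$ and the end point is infinite, then $\sigma(u)=o(u)$, $\log\sigma(u)=o(\log\bar F(u))$, and $\sigma(u+t\sigma(u))\sim\sigma(u)$ locally uniformly in $t$. In that case, for each $\varepsilon>0$ and all large $u$,
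\begin{equation}\label{eq:DR}
\bar F(u+t\sigma(u))/\bar F(u)\le(1+\varepsilon)(1+\varepsilon t)^{-1/\varepsilon},\qquad t\ge0
\end{equation}
(Davis and Resnick, 1988, Proposition 1.1).

\subsection*{Proof of Theorem \ref{thm:fixed}}
If $r_F<\infty$, equal end points force $\omega$ to be constant. Equal scales then force $\alpha$ to be constant, which is excluded. So let $r_F=\infty$.

The new radius has scale $\sigma(\omega(w)\mu,w)/\omega(w)$. Fix $w_0$ and put $t(w)=\omega(w)/\omega(w_0)$. Then $\omega$ equalises the tails exactly when
\[h(t(w)\mu)/h(\mu)\to t(w)\,\alpha(w_0)/\alpha(w)\qquad\text{for every }w.\]
Suppose that this holds. As $\alpha$ is not constant, neither is $t$, so its values fill an interval. If $h(t\mu)/h(\mu)$ has a positive finite limit for all $t$ in an interval, then $h\in RV_\rho$ for some $\rho$ (Bingham et al., 1987, Theorem 1.4.1). Hence $t(w)^{1-\rho}=\alpha(w)/\alpha(w_0)$, so $\rho\ne1$. Also $\rho\le1$, since $h(\mu)=O(\mu)$. The converse follows by substitution.

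\subsection*{Proof of Proposition \ref{prop:ref}}
By (B1), $-\log\Pr(G(X)>u,W\in O)\sim u\inf_O(\lambda/G)$ for every non-empty open $O$. Balance makes this independent of $O$, so $\lambda/G$ is constant. If $O$ has compact closure in $\Omega$, then (B2) gives $\Pr(\lambda(X)>u,W\in O)=u^{d-1+\sup_O\beta+o(1)}e^{-u}$. In a weak or local factorisation these probabilities are comparable for all sufficiently small neighbourhoods $O$ of two given points in a dense set of angles. So $\beta$ is constant.

\subsection*{Proof of Theorem \ref{thm:rigid}}
For $v>0$ define $\varphi_{j,\pm}(v)$ by $\Pr(\pm Y_j>v)=\Pr(\pm X_j>\varphi_{j,\pm}(v))$. The two events then agree almost surely. Functions indexed by half-axes act on vectors through absolute values and keep the signs. For example, $\varphi(y)$ has components $\sgn(y_j)\varphi_{j,\sgn y_j}(|y_j|)$.

Since $\lambda$ is normalised, (B1) shows that the marginal densities satisfy $\log f_j(x)=-|x|+o(|x|)+O(1)$. Hence
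\begin{equation}\label{eq:cop}
\log\frac{f(x)}{\prod_jf_j(x_j)}=\|x\|-\lambda(x)+o(\|x\|)+O(1).
\end{equation}
In Steps 1--3 we assume only that $(Y,G)$ is balanced, $G$ is normalised, and $G\ne\|\cdot\|_\infty$.

\emph{Step 1: $u^*=\infty$.} Otherwise the support of $Y$ lies in $\{G\le u^*\}$ and, by balance, contains $\{G=u^*\}$. It is a product set, because $f>0$. So it contains $[-u^*,u^*]^d$, and $G=\|\cdot\|_\infty$.

\emph{Step 2: a functional equation.} Take $u_n\to\infty$ and put $s_n=s(u_n)$. By Helly's theorem, along a subsequence $s(u_nv)/s_n\to A(v)\in[0,\infty]$ for all $v>0$. The limit is non-decreasing and $A(1)=1$.

We have $|Y_j|\le R$, and $G(y)=\pm y_j$ in some direction. Apply balance near that direction. At every continuity point $v$ of $A$, it gives $-\log\Pr(\pm Y_j>u_nv)/s_n\to A(v)$, and therefore
\begin{equation}\label{eq:phi}
\varphi_{j,\pm}(u_nv)/s_n\to A(v).
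\end{equation}

Let $y$ have non-zero components. Suppose that $A$ is finite and continuous at each $|y_j|$, and continuous (as a map into $[0,\infty]$) at $G(y)$. Let $I_j$ be the interval of length $\varepsilon$ centred at $y_j$. Let $n\to\infty$ and then $\varepsilon\to0$. By balance, the upper and lower limits of $-\log\Pr(Y\in u_n\prod_jI_j)/s_n$ tend to $A(G(y))$. Likewise, those of $-\log\Pr(Y_j\in u_nI_j)/s_n$ tend to $A(|y_j|)$.

The ratio of the joint probability to the product of the marginal ones is an average of $f/\prod_jf_j$ over a box. By \eqref{eq:phi}, this box divided by $s_n$ shrinks to the point $A(y)$. So \eqref{eq:cop} gives
\begin{equation}\label{eq:FE}
\lambda(A(y))=A(G(y)).
\end{equation}

\emph{Step 3: $A$ is finite, positive and not constant.} On some open cone, $G(y)>\|y\|_\infty$. So for each $v>0$ there is an open set of $y$ with $\|y\|_\infty<v<G(y)$. If $v=\sup\{t:A(t)<\infty\}$ is finite, or if $v=\sup\{t:A(t)=0\}$ is positive, then a generic such $y$ contradicts \eqref{eq:FE}.

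Let $\tau\in\{\pm1\}^d$ lie in the orthant where $\lambda$ is $C^1$, and put $\kappa=\lambda(\tau)$ and $\kappa'=G(\tau)$. If $\kappa=1$, then each function $\lambda(x)-|x_j|\ge0$ has a minimum at $\tau$. This gives $d$ different values for $\nabla\lambda(\tau)$. So $\kappa>1$. By \eqref{eq:FE}, for all but countably many $v$,
\begin{equation}\label{eq:diag}
A(\kappa'v)=\kappa A(v).
\end{equation}
Thus $\kappa'>1$ and $A$ is not constant.

We can now prove the last assertion of the theorem. Suppose that $G$ is rectilinear. By Baire's theorem, $G(y)=C|y_j|$ for some $j$ on an open cone inside the orthant where $\lambda$ is strictly increasing. Take two points of this cone that differ only in a component $m\ne j$, by a factor $1+\delta$. Apply \eqref{eq:FE} to their multiples. Strict monotonicity gives $A((1+\delta)v)=A(v)$ for all but countably many $v$, so $A$ is constant. This is a contradiction.

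\emph{Step 4: $A$ is continuous.} From now on, $G$ is not rectilinear. For each $v>0$ there is then a $y$ with $G(y)=v$ whose components are non-zero and whose absolute values are continuity points of $A$. The map $t\mapsto\lambda(A(ty))$ is continuous at $t=1$, and equals $A(tv)$ for all but countably many $t$. So the monotone function $A$ is continuous at $v$. Hence \eqref{eq:FE} holds for all $y$, and \eqref{eq:diag} for all $v$.

\emph{Step 5: $A$ is strictly increasing.} On the orthant of $\tau$, use the logarithms of the absolute values as coordinates. Write $L$ and $\Gamma$ for $\log\lambda$ and $\log G$ in these coordinates, and put $B(t)=\log A(e^t)$. Then
\[L(B(z))=B(\Gamma(z)),\qquad B(t+\log\kappa')=B(t)+\log\kappa .\]
So $B$ is onto $\R$. Also $L(z+t\mathbf1)=L(z)+t$, and similarly for $\Gamma$.

The product $\prod_j|x_j|$ attains its maximum over $\{\lambda=1\}$ in the interior of the orthant. At that point $\zeta^0$, Lagrange's condition gives $\partial_jL=1/d$ for all $j$. So for some $\delta>0$, all $\partial_jL$ are positive on the set $U_{2\delta}$ of points within distance $2\delta$ of the line $\zeta^0+\R\mathbf1$. They sum to one.

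Suppose that $B=C$ on an interval. Only countably many values are taken by $B$ on intervals, and no component is locally constant on a level set of $L$ in $U_\delta$. So there is $\zeta\in U_\delta$ with $L(\zeta)=C$ such that each $z_j=B^{-1}(\zeta_j)$ is a single point. Then $B(\Gamma(z)+t)=L(B(z+t\mathbf1))$ equals $C$ at $t=0$, and differs from $C$ for all small $t\ne0$. So $B^{-1}(C)$ is a single point, a contradiction.

\emph{Step 6: $A$ is a power.} For small $h>0$, the function $\Delta(t)=B(t+h)-B(t)$ is continuous, periodic and uniformly small. Let $M$ be the set where it attains its maximum. If $B(z)\in U_\delta$, the mean value theorem gives
\[\Delta(\Gamma(z))=L(B(z+h\mathbf1))-L(B(z))=\sum_j\pi_j\Delta(z_j),\qquad\pi_j>0,\quad\sum_j\pi_j=1.\]
So $\Gamma(z)\in M$ implies $z_1\in M$.

Since $B$ is a homeomorphism and $U_\delta$ is invariant under shifts along $\mathbf1$, this says that $B(M)+I\subseteq B(M)$. Here $I=\{\zeta_1-L(\zeta):\zeta\in U_\delta\}$ contains an interval. Iterating, the periodic set $B(M)$ contains arbitrarily long intervals. Hence $M=\R$ and $\Delta$ is constant.

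This holds for all small $h$, so $A(v)=v^\gamma$ with $\gamma=\log\kappa/\log\kappa'$. The limit does not depend on the subsequence, so $s\in RV_\gamma$. The other claims follow from \eqref{eq:phi} and \eqref{eq:FE}.

\subsection*{Lemmas for Theorem \ref{thm:main}}
A \emph{system} $m$ consists of measurable functions on $(0,\infty)$: one function $m_0$, and one for each half-axis. Suppressing the sign of $x_j$, define
\[\Lop m(x)=\sum_{j=1}^dD_j(x)\,m_j(|x_j|)-m_0(\lambda(x)),\qquad x\in\Omega.\]
The kernel of $\Lop$ consists of the infinitesimal symmetries of the web formed by the level sets of $x_1,\dots,x_d$ and $\lambda$. Their study in the plane goes back to Cartan; see Agafonov (2014). The first lemma uses two known ideas: finding a good point on most fibres, as in Christ (2011, 2022), and gaining regularity by integration, as in J\'arai (2005). Lemmas \ref{lem:compact} and \ref{lem:linear} apply equally when $\Omega$ is replaced by a dense open subcone.

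For a compact interval $I\subset(0,\infty)$ and $\eta>0$, let $\langle m\rangle$ be the infimum of those $t>0$ for which $\{v\in I:\max_i|m_i(v)|>t\}$ has measure at most $\eta$.

\begin{lemma}\label{lem:compact}
One can choose $I$ and $\eta$ so that the following holds. Suppose that $\langle m^n\rangle\le1$ and
\begin{equation}\label{eq:approx}
\sum_j\{D_j(x)+o(1)\}\,m_j^n(|x_j|)-m^n_0(\lambda(x))\to F(x)
\end{equation}
locally in measure on $\Omega$, where $F$ is continuous and the $o(1)$ terms are locally uniform. Then a subsequence of $m^n$ converges locally in measure to a continuous system $m$, with $\Lop m=F$ and $\langle m\rangle\le1$.
\end{lemma}

\begin{proof}
Fix an orthant. Let $\Sigma$ be the hypersurface of points $v=(v_0,\dots,v_d)=(\lambda(x),|x_1|,\dots,|x_d|)$, with $x$ in its intersection with $\Omega$. Fix $v^*\in\Sigma$. As no $D_j$ vanishes, any $d$ of the coordinates form a local chart. Given $i$, take a small box in a chart that contains $v_i$, and call its slices $\{v_i=\text{const}\}$ fibres. These have dimension $d-1\ge1$. Under the uniform distribution on a fibre, every $v_l$ with $l\ne i$ has a density, bounded uniformly over the fibres.

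\emph{Boundedness.} Call $m_i$ \emph{tame} at a point if, on some neighbourhood and for some $C$, the set $\{|m_i^n|>C\}$ has measure tending to zero.

Suppose that for each $l\ne i$ and all large $n$, the set $\{|m_l^n|>C\}$ has sufficiently small measure in the range of $v_l$. Together these sets then cover less than half of every fibre. By Fubini's theorem, for all $v_i$ outside a set of measure $o(1)$, the two sides of \eqref{eq:approx} differ by at most $1$ on more than half of the fibre. Such a fibre contains a point at which \eqref{eq:approx} bounds $m_i^n(v_i)$. So $m_i$ is tame. This has two consequences.
\begin{enumerate}[(a)]
\item If $I$ is large and $\eta$ is small, then every $m_i$ is tame at $v_i^*$. One choice of $I$ and $\eta$ serves for all the orthants.
\item If $d$ of the functions are tame at the corresponding coordinates of a point of $\Sigma$, then so is the remaining one.
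\end{enumerate}

Let $(t_-,t_+)\ni1$ be the largest interval of $t$ for which every $m_i$ is tame at $tv_i^*$. Suppose that $t_+<\infty$. In logarithmic coordinates, the tangent space to $\Sigma$ at $t_+v^*$ is $\{\sum_l\pi_l\delta_l=0\}$, where $\pi_0=-1$ and $\pi_j=v_j^*D_j/v_0^*$. The $\pi_l$ are non-zero and sum to zero.

If the $\pi_l$ with $l\ne i$ take both signs, there is a tangent vector with $\delta_i=0$ and all other $\delta_l<0$. So $\Sigma$ contains a point with $v_i=t_+v_i^*$ and $t_-<v_l/v_l^*<t_+$ for all $l\ne i$. By (b), $m_i$ is tame at $t_+v_i^*$. As $d+1\ge3$, this argument covers all indices except at most one, and (b) covers the last. This contradicts maximality. In the same way, $t_-=0$. So every $m_i$ is tame everywhere.

\emph{Compactness.} Work on a small box around any point $tv^*$. After changing the $m_l^n$ on sets of measure $o(1)$, they are uniformly bounded there, and $\Lop m^n\to F$ in $L^1$. Solve for $m_i^n$, and integrate over the fibre against a smooth compactly supported probability density. In the term containing $m_l^n$, use $v_l$ as one of the variables of integration. This gives
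\[m_i^n(v_i)=\sum_{l\ne i}\int\kappa_l(v_i,v_l)\,m_l^n(v_l)\,dv_l+\tilde F(v_i)+o(1)\qquad\text{in }L^1,\]
with $\kappa_l$ and $\tilde F$ continuous and the integrals over compact ranges. The integrals are bounded and equicontinuous in $v_i$. The Arzel\`a--Ascoli theorem and a diagonal argument give a continuous limit $m$. The relations $\Lop m=F$ and $\langle m\rangle\le1$ pass to the limit.
\end{proof}

Let $\K$ be the space of continuous systems with $\Lop m=0$, with the topology of local convergence in measure. By Lemma \ref{lem:compact}, $\{\langle m\rangle\le1\}$ is a compact neighbourhood of zero in $\K$. So $\K$ is finite-dimensional. Fix a norm $|\cdot|$ on $\K$, and a constant $M$ such that $|\nu|\le M$ whenever $\nu\in\K$ and $\langle\nu\rangle\le1$.

The dilations $m\mapsto m(t\,\cdot)$ form a continuous one-parameter group of linear maps of $\K$. So the elements of $\K$ are smooth, and $E=v\,d/dv$ maps $\K$ into itself. For $\nu\in\K$, let $\Phi^\nu$ be the system of time-one flows of the vector fields $\nu_i$. On any compact set it is defined for small $\nu$, and $\Phi^\nu=\id+\nu+O(|\nu|^2)$ in $C^1$. The equation $\Lop\nu=0$ gives
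\begin{equation}\label{eq:sym}
\lambda(\Phi^\nu x)=\Phi_0^\nu(\lambda(x))
\end{equation}
on any compact subset of $\Omega$, for small $\nu$.

\begin{lemma}\label{lem:linear}
Let $T^n$ be systems converging locally uniformly to the identity, and let $\varepsilon_n\to0$ be positive. Suppose that
\[\{\lambda(T^nx)-T_0^n(\lambda(x))\}/\varepsilon_n\to F(x)\]
locally in measure on $\Omega$, where $F$ is continuous and homogeneous of order zero. Then $F\in\V$.
\end{lemma}

\begin{proof}
We first remove the symmetries from $T^n$. Start with $S=T^n$, and write $\delta=\langle S-\id\rangle$ for the current $S$. If $\delta>\varepsilon_n$ and some $\nu\in\K$ satisfies
\[|\nu|\le M\delta,\qquad\langle\Phi^\nu\circ S-\id\rangle\le\delta/2,\]
then replace $S$ by $\Phi^\nu\circ S$. Repeat while possible. As $\delta$ halves each time, the process stops, at a system $S^n$.

The norms $|\nu|$ used sum to at most $2M\langle T^n-\id\rangle\to0$. So on any compact set, the composition of the flows is defined for large $n$ and tends to the identity in $C^1$. By \eqref{eq:sym}, $S^n$ satisfies the same hypotheses as $T^n$.

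Put $\delta_n=\max(\langle S^n-\id\rangle,\varepsilon_n)$ and $m^n=(S^n-\id)/\delta_n$. Pass to a subsequence on which $\varepsilon_n/\delta_n\to\vartheta\in[0,1]$. By the mean value theorem, \eqref{eq:approx} holds with limit $\vartheta F$. By Lemma \ref{lem:compact}, we may assume that $m^n\to m$ with $\Lop m=\vartheta F$ and $\langle m\rangle\le1$.

If $\vartheta=0$, then $m\in\K$, $|m|\le M$, and $\delta_n=\langle S^n-\id\rangle>\varepsilon_n$ for large $n$. Moreover, on $I$,
\[\Phi^{-\delta_nm}\circ S^n-\id=\delta_n\{m^n-m+o(1)\}.\]
So the process could have continued. Hence $\vartheta>0$, and after rescaling $m$ we have $\Lop m=F$.

Since $F$ is homogeneous of order zero, $m(t\,\cdot)-m\in\K$ for all $t>0$. So $\K+\R m$ is finite-dimensional and invariant under dilations, and $E$ maps it into $\K$. Split it into a part on which $E$ is nilpotent and a part on which $E$ is invertible. The second part lies in $\K$. We may therefore assume that $m$ lies in the first, so that its components are polynomials in $\log v$.

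Suppose that their largest degree is at least two. Applying powers of $E$, we find in $\K$ a system $c+b\log v$ and the constant system $b\ne0$. Because $b\in\K$, increasing each $|x_j|$ by $tb_j$, for small $t$, increases $\lambda$ by $tb_0$ and leaves each $D_j$ unchanged. Differentiating $\Lop\nu=0$ along this shift shows that $(b_i\nu_i')_i\in\K$ whenever $\nu\in\K$. Starting from $c+b\log v$, we obtain $(b_i^{r+1}v^{-r})_i\in\K$ for every integer $r\ge1$. These systems are linearly independent, which is impossible.

So $m=c+b\log v$, with $b=Em\in\K$. This says that $\sum_jb_jD_j=b_0$, and that $F=\Lop m$ has the form \eqref{eq:V}.
\end{proof}

The last lemma turns convergence in total variation into a relation for $f$. It does not require the margins to have densities.

\begin{lemma}\label{lem:density}
Assume (B1) and (B2), and let $(Y,\lambda)$ be a local factorisation in standard form. Let $\Omega'$ be the part of $\Omega$ with directions in $\Theta$. Let $\tilde k$ be homogeneous of order zero and equal to $q\lambda^d$ on $\Theta$. Then there is a function $H\sim s$ such that
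\[\log f(\varphi(uz))-\log\tilde k(z)+H(u\lambda(z))\to0\]
locally in measure for $z\in\Omega'$, as $u\to\infty$.
\end{lemma}

\begin{proof}
Put $\bar F_K(u)=\Pr(R>u,W\in K)$ and $q_K=\int_Kq\,dw$. Taking unions shows that $\bar F_K/q_K$ does not depend on $K$, up to asymptotic equivalence. For one fixed $K$, define $H$ by
\[e^{-H(u)}=\bar F_K(u)\{\sigma(u)/u\}^{d-1}/q_K .\]
Then $H\sim s$, since $\log\sigma(u)$ and $\log u$ are $o(s(u))$.

Fix $z^*\in\Omega'$ with $\lambda(z^*)=1$. Take a small closed cube $Q\subset\Omega'$ centred at $z^*$, and let $Q'$ be the concentric cube of half the size. On $Q$, each $\partial_j\lambda$ has a constant sign $\tau_j$, and $|\partial_j\lambda|\ge p>0$. Now let $K$ be the set of directions of $Q$. Writing $\sigma=\sigma(u)$, define
\[S_u=\{y\in uQ':u<\lambda(y)\le u+\sigma\},\qquad O(y)=\{y'\in uQ:\tau_j(y'_j-y_j)>0\text{ for all }j\}.\]
The volume of $S_u$ is of order $u^{d-1}\sigma$. We evaluate $\Pr(Y\in O(y))$ for $y\in S_u$ in two ways.

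By Theorem \ref{thm:rigid}, $\varphi_{j,\pm}(uv)/s(u)\to v$ locally uniformly. So for almost every $y$, the event $\{Y\in O(y)\}$ says that $X$ lies in a box with a corner at $x=\varphi(y)$ and sides of order $s(u)$. On this box, (B2) gives $f(x+h)/f(x)\le Ce^{-p\|h\|/2}$. For bounded $h$, it gives $f(x+h)/f(x)\sim e^{-\nabla\lambda(y)\cdot h}$. Hence, uniformly,
\begin{equation}\label{eq:Xside}
\Pr(Y\in O(y))\sim f(\varphi(y))\Big/\prod_j|\partial_j\lambda(y)|.
\end{equation}

Next, let $P_u$ be the law of $Y$ given $R>u$ and $W\in K$. Let $P_u'$ be the law under which $(W,(R-u)/\sigma)$ has exactly its limiting distribution. On the conditioning set, $P'_u$ has Lebesgue density $\tilde k(y)e^{-(\lambda(y)-u)/\sigma}/\{q_K\sigma\lambda(y)^{d-1}\}$. As $\sigma=o(u)$, we have, uniformly on $S_u$,
\begin{equation}\label{eq:Yside}
P'_u(O(y))\sim\frac{\tilde k(y)\,e^{-(\lambda(y)-u)/\sigma}(\sigma/u)^{d-1}}{q_K\prod_j|\partial_j\lambda(y)|}.
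\end{equation}
If $y\in S_u$ and $y'\in O(y)$, then $\|y'-y\|\le(\lambda(y')-u)/p$. By Fubini's theorem,
\[\int_{S_u}|P_u-P_u'|(O(y))\,dy\le(\sigma/p)^d\int\Big(\frac{\lambda(y')-u}{\sigma}\Big)^d\,|P_u-P_u'|(dy')=o(\sigma^d).\]
The last step uses the Cauchy--Schwarz inequality, convergence in total variation, and the moment bound given by \eqref{eq:DR}.

So the average of $|P_u-P'_u|(O(y))$ over $S_u$ is $o((\sigma/u)^{d-1})$. By \eqref{eq:Yside}, $P_u(O(y))/P'_u(O(y))\to1$ outside a proportion $o(1)$ of $S_u$. Now $\Pr(Y\in O(y))=\bar F_K(u)P_u(O(y))$. On $S_u$ we also have $\bar F_K(\lambda(y))\sim\bar F_K(u)e^{-(\lambda(y)-u)/\sigma}$ and $\sigma(\lambda(y))\sim\sigma$. Comparing \eqref{eq:Xside} and \eqref{eq:Yside} gives
\[f(\varphi(y))\sim\tilde k(y)e^{-H(\lambda(y))}\]
outside a proportion $o(1)$ of $S_u$. Finally, the shells with $u_{n+1}=u_n+\sigma(u_n)$ tile the cone over a neighbourhood of $z^*$ at large radii. The claim follows.
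\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
\emph{(i) implies (ii).} By Theorem \ref{thm:rigid}, we may assume standard form. Put $T_j^u(v)=\varphi_j(uv)/s(u)$ and $T_0^u(v)=H(uv)/s(u)$. These systems tend locally uniformly to the identity. Inserting (B2) into Lemma \ref{lem:density} and dividing by $s(u)$ gives
\[\lambda(T^uz)-T_0^u(\lambda(z))=\frac{\log s(u)}{s(u)}\{\beta(z)+o(1)\}\]
locally in measure on $\Omega'$. By Lemma \ref{lem:linear}, $\beta$ has the form \eqref{eq:V} on $\Omega'$. By continuity, the same holds on $\Omega$.

\emph{(ii) implies (i).} Put $m_j(v)=a_j+c_j\log v+\frac12b_j\log^2v$ and $\chi_0(v)=v+c_0\log v+\frac12b_0\log^2v$. Substituting $\log|z_j|=\log\lambda(z)+l_j(z)$ and using \eqref{eq:V} gives the exact identity
\begin{equation}\label{eq:identity}
g\,\lambda^\beta\exp\Big\{-\lambda-\sum_jm_j(|z_j|)D_j\Big\}=k\,e^{-\chi_0(\lambda)}=:f^*\qquad\text{on }\Omega.
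\end{equation}
The density of $Z$ is $f_Z(z)=f(\chi(z))\prod_j\chi_j'(|z_j|)$. We have $\chi_j'\to1$, and $\chi$ moves $z$ by $O(\log^2\|z\|)$. Taylor expansion in (B2) therefore gives $f_Z\sim f^*$, uniformly for directions in compact subsets of $\Omega$.

Under $f^*$, angle and radius are independent, with densities proportional to $k\lambda^{-d}$ and $r^{d-1}e^{-\chi_0(r)}$. The excess of this radius converges in total variation to the standard exponential law. Also $\lambda(Z)=\lambda(X)+o(\|X\|)+O(1)$, so $\log\Pr(\lambda(Z)>u)\sim-u$ by (B1). Hence $(Z,\lambda)$ is a local factorisation with $q=k\lambda^{-d}$. The gauge $\lambda$ is not rectilinear, since its partial derivatives do not vanish on $\Omega$.

\emph{There are no other angular limits.} Let $(Y,\lambda)$ be a local factorisation in standard form, and take $\chi$ and $k$ as above with $a=0$. Put $\hat\varphi=\chi^{-1}\circ\varphi$. Lemma \ref{lem:density} and $f_Z\sim f^*$ give
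\[\chi_0(\lambda(\hat\varphi(uz)))=H(u\lambda(z))+\log(k/\tilde k)(z)+o(1).\]
Since $\chi_0'\to1$, it follows that
\[\lambda(\hat\varphi(uz))-\chi_0^{-1}(H(u\lambda(z)))\to\log(k/\tilde k)(z)\]
locally in measure on $\Omega'$. Divide by $s(u)$ and apply Lemma \ref{lem:linear} with $\varepsilon=1/s(u)$. This gives
\[\log(k/\tilde k)=\sum_j(a'_j+b'_jl_j)D_j-a_0',\qquad\sum_jb_j'D_j=b_0'.\]
So $\tilde k$ is a multiple of \eqref{eq:k} with coefficients $(a',b,c+b')$. The pair $(b,c+b')$ also represents $\beta$, with constant $c_0+b_0'$.

\emph{Strong factorisations.} A strong factorisation is local and has $q$ integrable, which proves necessity.

Conversely, assume (B3) and let $k$ be integrable. Let $z^+$ be $z$ with every $|z_j|$ increased by one. Then $\chi_j(|z_j|)=|z_j^+|+m_j(|z_j^+|)+O(1)$ for all values of $z_j$. The points $\chi(z)$ and $z^+$ lie in the same orthant and are $O(\log^2\|z\|)$ apart. Under (B3), Taylor expansion about $z^+$ is uniform on the orthant. So \eqref{eq:identity} gives $f_Z(z)\le Cf^*(z^+)$ for almost all large $z$.

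Let $K'$ be a compact subset of $\Omega\cap\U$, and let $K\subset\Omega\cap\U$ be a compact neighbourhood of it. For large $u$,
\[\Pr(\lambda(Z)>u,W\notin K)\le C\int_{\U\setminus K'}k\lambda^{-d}dw\int_{u-C}^\infty r^{d-1}e^{-\chi_0(r)}dr,\]
with $C$ independent of $K$ and $K'$. The last integral is at most a fixed multiple of $\Pr(\lambda(Z)>u)$. The first is arbitrarily small for large $K'$. So the local convergence extends to convergence in total variation on $\U$.

\section{Calculations for the examples}\label{app:calc}
\subsection*{Example \ref{ex:log}}
Let $F_L$ be the Laplace distribution function. Put $t_j=-\log F_L(x_j)$ and $T=(t_1^\alpha+t_2^\alpha)^{1/\alpha}$. Then
\[f(x)=\tfrac14e^{-\|x\|}\,e^{t_1+t_2-T}(t_1t_2)^{\alpha-1}T^{1-2\alpha}(T+\alpha-1).\]
We have $t_j=|x_j|+\log2$ for $x_j<0$, and $t_j\sim\frac12e^{-x_j}$ as $x_j\to\infty$. In particular, $\log t_j=-\max(x_j,0)+O(\log(2+|x_j|))$ uniformly, which gives (B1). Along rays, the three cases are as follows.
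\begin{itemize}
\item In the negative quadrant, $T=\lambda+(D_1+D_2)\log2+o(1)$ and $f\sim e^{-T}(t_1t_2/T^2)^{\alpha-1}$.
\item For $x_1>0>x_2$, $T=t_2+o(1)$ and $f\sim\frac14e^{-\|x\|}(t_1/t_2)^{\alpha-1}$. The other mixed quadrant is symmetric.
\item In the positive quadrant off the diagonal, $T\sim\max(t_1,t_2)\to0$ and $f\sim\frac14(\alpha-1)e^{-\|x\|}(t_1t_2)^{\alpha-1}T^{1-2\alpha}$.
\end{itemize}
These give (B2) and the table.

\subsection*{Example \ref{ex:weak}}
Let $\varrho:[0,\infty)\to[0,1]$ be smooth and equal to $1$ on the intervals $[n^2,n^2+2\sqrt n]$, $n\ge n_0$. Let it fall to zero within distance $n^{1/4}$ of each interval, with slope at most $2n^{-1/4}$, and vanish elsewhere. Put $m(v)=\frac12\varrho(v)\log v$. For large $n_0$ we have $|m'|\le\frac12$, and $m'(v)\to0$. Define $Y$ by $Y_2=X_2$ and $|X_1|=|Y_1|-m(|Y_1|)$, keeping the sign.

At Euclidean radius $r$ and angle $t$, with $p=|\cos t|$, Taylor expansion gives, uniformly in $t$,
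\[f_Y\sim Ce^{-r}\,r^{\beta}e^{p\,m(rp)}\{1-m'(rp)\}.\]
Let $E_r$ be the set of angles for which $rp$ lies in one of the intervals. Let $E'_r$ be the set of other angles with $\varrho(rp)>0$. Near $v$, the intervals fill a proportion asymptotic to $v^{-1/4}$ of the line, and the transition zones a proportion $O(v^{-3/8})$. So $r^{1/4}\mathbf1_{E_r}dt$ converges weakly to $p^{-1/4}dt$, and $r^{1/4}\mathbf1_{E'_r}dt$ to zero. No mass accumulates at the ends. The range $p<\delta$ contributes $O(\delta^{3/4})$. Near $p=1$, the monotonicity of $|dt/dp|$ bounds each interval in terms of the following gap, except for the last, which contributes $O(r^{-1/8})$.

The factor $r^\beta e^{p\,m(rp)}$ equals $r^{1/4}p^{p/2}r^{-\max(1/2-p,\,0)/2}$ on $E_r$. It is at most $r^{1/4}$ on $E_r'$, and equals $r^\beta$ elsewhere. Hence $C^{-1}e^rf_Y\,dt$ converges weakly to the measure with density $1$ for $p<\frac12$ and $p^{p/2-1/4}$ for $p>\frac12$. Integrating over $r$ gives \eqref{eq:lim} weakly, with $\sigma=1$, $\xi=0$ and $J$ of full support.

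\subsection*{Example \ref{ex:none}}
Suppose that there is a weak factorisation whose normalised gauge is not the maximum norm. By Theorem \ref{thm:rigid}, we may assume standard form, with $G=\|\cdot\|$. Apply the same maps $\psi_j$ to a pair of independent Laplace variables. Restrict the resulting law to each quadrant, counting zero as positive, and let $F_{++},F_{+-},F_{-+},F_{--}$ be the images under $\|\cdot\|$. By independence,
\begin{equation}\label{eq:conv}
F_{++}*F_{--}=F_{+-}*F_{-+}.
\end{equation}

The ratio of $f$ to the independent Laplace density is proportional to $(1+\|x\|)^{\beta(x)}$. If $Y$ lies in the quadrant $++$ or $--$, then $X$ lies in a fixed translate of that quadrant. There $\beta\ge-C/\|x\|$ for large $x$, so the ratio is bounded below. Hence $\bar F_{++}(u)$ and $\bar F_{--}(u)$ are $O(\Pr(R>u))$.

Now consider the event that $u<R<2u$ and $W$ is near one of the directions $\pm(1,-1)$. Its probability is of order $\Pr(R>u)$. On it the ratio tends uniformly to zero, because $\varphi_{j,\pm}\sim s$. So $\bar F_{+-}(u)/\Pr(R>u)$ and $\bar F_{-+}(u)/\Pr(R>u)$ tend to infinity.

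Thus $\bar F_{++}=o(\bar F_{+-})$ and $\bar F_{--}=o(\bar F_{-+})$. In particular, $\bar F_{--}\le C\bar F_{-+}$ everywhere. Given $\varepsilon>0$, choose $u_0$ with $\bar F_{++}\le\varepsilon\bar F_{+-}$ on $[u_0,\infty)$. Then
\[\overline{F_{++}*F_{--}}(u)\le C\varepsilon\,\overline{F_{+-}*F_{-+}}(u)+\bar F_{--}(u-u_0).\]
The last term is $o(\bar F_{+-}(u_0)\bar F_{-+}(u-u_0))$, and so is $o(\overline{F_{+-}*F_{-+}}(u))$. For small $\varepsilon$ this contradicts \eqref{eq:conv}.

It remains to consider the maximum norm. Full support of $J$ requires both $\Pr(Y_2<0\mid Y_1>u)$ and $\Pr(Y_2>0\mid Y_1<-u)$ to be bounded away from zero. If $\theta=1$, then $X_2$ has the sign of $X_1$ with probability tending to one as $|X_1|\to\infty$. One of the two probabilities therefore tends to zero, wherever $\psi_2$ changes sign.

If $\theta=0$, take $Y_j=2F_L(X_j)-1$. The density of $Y$ on the square is proportional to $(1+\|x\|)^{\beta(x)}$. This tends to $1$ as $|x_1|\to\infty$ with $x_2$ fixed, and is at most $e^{|x_2|/2}$ for large $\|x\|$. The same holds with the components exchanged. By dominated convergence, the maximum norm gives a strong factorisation with $\xi=-1$.

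\end{document}
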